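\documentclass[twocolumn,pra,longbibliography,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sample-Optimal Prediction of Quantum Fisher Information from Mixed Spin--Spectral Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Fisher information (QFI) measures the metrological value of a quantum state, but it depends on both the eigenvalues and the eigenvectors of the density matrix. A recent numerical study of random states of up to five qubits found that it can be learned from collective spin moments and spectral moments. In this work, we determine the optimal cost of predicting the QFI of a collective spin for arbitrary states and any number $N$ of qubits. We first show that two states can share all collective and spectral moments while their QFI differs by $(N-2)^2$. We then give an explicit, training-free predictor that is linear in the mixed moments $\Tr(\rho^a\hat J_z\rho^b\hat J_z)$. We bound its systematic and statistical errors and prove that the number of copies it uses is optimal among all protocols, up to a universal constant factor, for every rank $r$. An error equal to a small fixed fraction of $N^2$ costs $\Theta(r^2/\log^4 2r)$ copies when $r\le2^{N/2}$, independently of $N$. For unrestricted states, an error equal to a small fixed fraction of $N$ costs $\Theta(4^N/N^4)$ copies, fewer than tomography by a factor of order $N^4$.
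\end{abstract}

\maketitle

\section{Introduction}

Entangled probes allow clocks, magnetometers, and interferometers to operate beyond the precision available to independent particles~\cite{glm,rmp}. The gain offered by a given probe is fixed by its quantum Fisher information (QFI)~\cite{bc}. For $N$ qubits under a collective rotation, the QFI is at most $N$ for separable states and at most $N^2$ in general, so its value also certifies entanglement~\cite{ps}.

Obtaining this value in an experiment is difficult. For a mixed state the QFI is not a polynomial in the density matrix, and reconstructing a state of rank $r$ takes $\Theta(r2^N)$ copies even at a small constant trace distance~\cite{haah,ow,ssw}. This raises the question of how many copies are needed if only the QFI is wanted.

Several approaches avoid reconstruction. Lower bounds on the QFI can be certified from a few mean values~\cite{apellaniz,muller}. Converging polynomial bounds can be extracted from randomized measurements~\cite{rath,vitale}, and Krylov shadow tomography sharpens them~\cite{zt,wz}. The Krylov bounds converge at a rate set by the condition number and become exact by order $r(r+1)/2$, but their measurement cost grows exponentially with the order~\cite{wz}. Quantum algorithms are available when the state is supplied through oracles~\cite{geometry}. Without quantum memory, $\Omega(2^{N/2})$ copies can be necessary already at rank three~\cite{liu}. Maleki and Zambrano Palma~\cite{source} trained a support vector regression on collective spin moments, $\Tr\rho^2$, and $\Tr\rho^3$. They obtained test scores $R^2>0.94$ on random states of two to five qubits and concluded that the QFI can be estimated without tomography. That evidence is an ensemble average computed from exact features. To our knowledge, the optimal number of copies has not been determined.

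For other nonlinear quantities this problem was solved very recently. Wang~\cite{wang} proved lower bounds by hiding moment-matched eigenvalues in Haar-random directions; see also Refs.~\cite{fow,leejo}. Matching polynomial estimators were found for the entropy and the trace distance by Chen, Gao, and Wang~\cite{cgw1,cgw2}, and for the spectrum by Bakshi, Singh, and Tan~\cite{bst}. These works extend the classical method of polynomial approximation and moment matching~\cite{jvhw,wy}.

In this work, we solve the problem for the QFI, for every $N$ and every rank (Theorem~\ref{main}). The features of Ref.~\cite{source} turn out to be insufficient in the worst case. We replace them by moments in which the state and the generator appear under the same trace, and we obtain a predictor whose error is controlled for every state, shot noise included. We follow the general strategy of Refs.~\cite{wang,cgw1,cgw2}, and the rank-dependent term of our result has the same form as for the entropy. Their theorems do not cover the QFI, which couples pairs of eigenvalues through the eigenvectors. The additional ingredients are a two-variable Chebyshev expansion of the QFI, a variance bound for it that involves neither the Hilbert-space dimension nor a preliminary tomography step, and hard instances adapted to the spectrum of the collective spin.

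The paper proceeds as follows. Section~\ref{sec2} introduces the QFI and the relevant spin scale. Section~\ref{sec3} states the main result and sets up the estimation framework. Section~\ref{sec4} compares feature sets and constructs the predictor, and Sec.~\ref{sec5} bounds its statistical error. Section~\ref{sec6} proves optimality and discusses the measurements involved. We conclude in Sec.~\ref{sec7}.

\section{Quantum Fisher Information and the Collective Spin Scale}\label{sec2}

Let $\rho=\sum_i\lambda_i\ket i\bra i$ be a state of $N$ qubits, and let the phase be generated by $J\equiv\hat J_z=\frac12\sum_l\sigma_z^{(l)}$. With $J_{ij}=\bra iJ\ket j$, the QFI is~\cite{bc}
\begin{equation}
F_Q=2\sum_{\lambda_i+\lambda_j>0}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}|J_{ij}|^2 .
\end{equation}
Since $(x-y)^2=(x+y)^2-4xy$, we can write
\begin{equation}
F_Q=4\Tr(\rho J^2)-8Q,\quad Q=\sum_{ij}g(\lambda_i,\lambda_j)|J_{ij}|^2,
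\label{split}
\end{equation}
where $g(x,y)=xy/(x+y)$ and $g(0,0)=0$. The nonlinear part $Q$ depends only on the compression of $J$ to the support of $\rho$.

Throughout, $\rho$ has rank at most $r$, with $1\le r\le2^N$. The choice $r=2^N$ imposes no restriction. The symbols $C$ and $c$ denote positive universal constants that may change between occurrences. The operator, Hilbert--Schmidt, and trace norms are $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$. We set
\begin{equation}
L=\log_2(2r),\qquad V=N\log_2(2^{N+1}/r).
\end{equation}
Because $V=N(N+2-L)$ and $1\le L\le N+1$,
\begin{equation}
N\le V\le2N^2,\qquad N^2\le VL.
\label{scales}
\end{equation}
Up to constants, $V$ is the largest mean value of $J^2$ on an $r$-dimensional subspace. It interpolates between the Heisenberg scale at low rank and the standard quantum limit at full rank.

\begin{lemma}\label{spin}
(i) Every projector $\Pi$ of rank at most $r$ satisfies $\Tr(\Pi J^2)\le rV$.
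(ii) At least $r/32$ computational basis states have $J$-eigenvalue at least $\sqrt V/12$.
\end{lemma}

\begin{proof}
(i) We have $2^{-N}\Tr e^{sJ}=\cosh^N(s/2)\le e^{Ns^2/8}$. Averaging over a centered Gaussian $s$ of variance $2/N$ gives $\Tr e^{J^2/N}\le\sqrt2\,2^N$. Let $\Lambda\ge\Tr(\Pi J^2)$ be the sum of the $r$ largest eigenvalues of $J^2$. Jensen's inequality gives $re^{\Lambda/(rN)}\le2^{N+1}$, so $\Lambda\le rV$.

(ii) Divide the qubits into $p=\lceil V/(4N)\rceil\le N$ blocks, each of size at least $N/(2p)$. A sum $S$ of $s$ independent random signs has $\E S^4\le3s^2$. By the Paley--Zygmund inequality and symmetry, $S\ge\sqrt s/2$ with probability at least $3/32>1/16$. This holds in all blocks for a fraction at least $16^{-p}\ge r2^{-N-5}$ of the basis states. Their eigenvalue is at least $(p/4)\sqrt{N/(2p)}\ge\sqrt{V/128}$.
\end{proof}

\section{Multi-Copy Estimation Framework}\label{sec3}

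A protocol receives $n$ copies of $\rho$, performs any measurement on them, and outputs a number. Let $n_*(N,r,\Delta)$ be the least $n$ for which some protocol is within $\Delta$ of $F_Q$ with probability at least $2/3$ on every state of rank at most $r$. Adaptive and joint measurements are allowed, as is postprocessing by any previously trained model. Our main result is the following.

\begin{theorem}\label{main}
There is a universal $c_0>0$ such that, for all $N\ge1$, $1\le r\le2^N$, and $0<\Delta\le c_0V$,
\begin{equation}
n_*=\Theta\!\left(\frac{r^2}{\xi(1+\xi)}+\frac{N^4}{\Delta^2}\right),\qquad \xi=\frac{\Delta L^2}{V},
\label{result}
\end{equation}
with universal implied constants. The upper bound holds for all $\Delta\le V$ and is attained by measuring one explicit observable on $\rho^{\otimes n}$.
\end{theorem}

The observable is a quantum $U$-statistic~\cite{gb}. Let $f$ be a polynomial of degree at most $k\le n$ in the entries of a matrix, real on Hermitian matrices. It has a unique form $f(X)=\sum_l\Tr(O_lX^{\otimes l})$, with each $O_l$ Hermitian and invariant under permutations of the copies. Define
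\begin{equation}
\hat f=\sum_{l=0}^k\binom nl^{-1}\sum_{|S|=l}(O_l)_S,
\label{ustat}
\end{equation}
where $(O_l)_S$ acts on the copies in $S\subseteq\{1,\dots,n\}$. Measuring $\hat f$ gives an unbiased estimate of $f(\rho)$.

Let $f^{(j)}(X)$ be the part of $f(\rho+X)$ that is homogeneous of degree $j$ in $X$. Let $G$ be a square matrix of independent standard complex Gaussian entries, and introduce the seminorm
\begin{equation}
\|f^{(j)}\|_\rho^2=\E\,|f^{(j)}(\sqrt\rho\,G)|^2 .
\end{equation}
The next lemma is the quantum Hoeffding bound of Refs.~\cite{gb,cgw1,cgw2}, rewritten as a Gaussian average.

\begin{lemma}\label{hoeffding}
In the state $\rho^{\otimes n}$,
\begin{equation}
\Var\hat f\le\sum_{j=1}^k(e/n)^j\,\|f^{(j)}\|_\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $f^{(j)}(X)=\Tr(E_jX^{\otimes j})$ with $E_j$ permutation invariant, and let $\mathcal P(A)=A-\Tr(\rho A)\mathbb I$. Then
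\[
\hat f=\sum_{j=0}^k\binom nj^{-1}\sum_{|S|=j}(\mathcal P^{\otimes j}E_j)_S .
\]
Indeed, both sides are permutation invariant and have trace $f(X)$ against $X^{\otimes n}$ whenever $\Tr X=1$, and these tensor powers span the permutation-invariant operators. For the form $\Tr(\rho A^\dagger B)$, the map $\mathcal P$ is the orthogonal projection away from $\mathbb I$. Terms with different $S$ are therefore orthogonal, and
\[
\Var\hat f\le\sum_{j\ge1}\binom nj^{-1}\|E_j\sqrt\rho^{\,\otimes j}\|_2^2 .
\]
Wick's theorem gives $\|f^{(j)}\|_\rho^2=j!\,\|E_j\sqrt\rho^{\,\otimes j}\|_2^2$. Finally, $n!/(n-j)!\ge(n!)^{j/n}\ge(n/e)^j$.
\end{proof}

We evaluate the Gaussian averages by counting permutation cycles. A related count is used in Ref.~\cite{cgw2}.

\begin{lemma}\label{wick}
If $\|A_l\|\le\alpha_l$ and $\|A_l\|_2\le\sqrt D\,\alpha_l$ for $l=1,\dots,j$, then
\begin{equation}
\E\,|\Tr(A_1G\cdots A_jG)|^2\le j\,(D+j)^j\prod_l\alpha_l^2 .
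\end{equation}
\end{lemma}

\begin{proof}
Wick's theorem gives a sum over permutations $\sigma$ that pair the $l$th factor $G$ with the $\sigma(l)$th conjugate factor. Let $\gamma$ be the cyclic shift $l\mapsto l+1$, and put $\pi=\gamma\sigma^{-1}\gamma^{-1}\sigma$. Summing over matrix indices shows that $\sigma$ contributes one trace
\[
\Tr\big(A_lA_{\sigma(l)}^\dagger A_{\pi(l)}A_{\sigma\pi(l)}^\dagger\cdots\big)
\]
for each cycle of $\pi$. In each trace, bound two factors in Hilbert--Schmidt norm and the others in operator norm. The product of the traces is then at most $D^{\mathrm{cyc}(\pi)}\prod_l\alpha_l^2$ in modulus. Each $\pi$ arises from at most $j$ permutations $\sigma$, since the centralizer of $\gamma$ has order $j$. The identity $\sum_\pi D^{\mathrm{cyc}(\pi)}=D(D+1)\cdots(D+j-1)$ completes the proof.
\end{proof}

\section{Feature Structure of Quantum Fisher Information}\label{sec4}

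\subsection{Collective Spin and Spectral Features}

We first examine the features of Ref.~\cite{source}, enlarged to moments of all orders.

\begin{proposition}\label{nogo}
For $N\ge3$ there are two rank-two states with the same spectrum and the same expectation value for every permutation-invariant observable, whose QFI equals $(N-2)^2$ and $0$, respectively.
\end{proposition}

\begin{proof}
Let $P_\pm$ project onto $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$ on the first $N-2$ qubits, and set
\begin{align*}
\rho_A&=\tfrac12P_+\otimes\ket{01}\bra{01}+\tfrac12P_-\otimes\ket{10}\bra{10},\\
\rho_B&=\tfrac12(P_++P_-)\otimes\ket{01}\bra{01}.
\end{align*}
Both have nonzero eigenvalues $(\frac12,\frac12)$, and they coincide after averaging over the exchange of the last two qubits. The state $\rho_B$ commutes with $J$, so its QFI vanishes. For $\rho_A$, the operator $J$ maps the support into the kernel. Hence $Q=0$ and $F_Q=4\langle J^2\rangle=(N-2)^2$.
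\end{proof}

Any function of these features therefore errs by at least $(N-2)^2/2$ on some state. For large $N$ this is asymptotically the error of the constant guess $N^2/2$. For five qubits it equals $4.5$, whereas the test RMSE in Table~VI of Ref.~\cite{source} is about $0.25$. The two figures are compatible, because the latter is an average over random states.

\subsection{Mixed Moment Features}

The missing information is the orientation of the eigenvectors relative to the generator. It is carried by the mixed moments
\begin{equation}
\mu_{ab}=\Tr(\rho^aJ\rho^bJ),
\end{equation}
which also underlie the bounds of Refs.~\cite{rath,zt}. For instance, $\mu_{11}$ equals $0$ for $\rho_A$ and $(N-2)^2/8$ for $\rho_B$. We combine these moments through Chebyshev polynomials, $T_a(\cos\theta)=\cos a\theta$, into
\begin{equation}
M_{ab}(\rho)=\Tr[T_{|a|}(\mathbb I-\rho)\,J\,T_{|b|}(\mathbb I-\rho)\,J]
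\end{equation}
for $a,b\in\mathbb Z$. The weights are the universal real numbers
\begin{align}
c_{ab}&=\int_0^\infty\varphi_\tau(a)\varphi_\tau(b)\,d\tau,\\
\varphi_\tau(a)&=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,(1-\cos\theta)\,e^{-\tau(1-\cos\theta)-ia\theta}.
\label{phi}
\end{align}
Our predictor is
\begin{equation}
\begin{aligned}
F_k(\rho)&=4\Tr(\rho J^2)-8Q_k(\rho),\\
Q_k(\rho)&=\sum_{|a|+|b|\le k}c_{ab}\,[M_{ab}(\rho)-\Tr J^2].
\end{aligned}
\label{predictor}
\end{equation}
It is a linear combination of the $\mu_{ab}$ with $1\le a+b\le k$, and it has no fitted parameters.

\begin{proposition}\label{bias}
For every $m\ge1$,
\begin{equation}
\sum_{|a|+|b|=m}|c_{ab}|\le Cm^{-3}.
\label{decay}
\end{equation}
For every $k\ge1$ and every $\rho\ge0$ with $\Tr\rho\le1$ and rank at most $r$,
\begin{equation}
|F_k-F_Q|\le CrV/k^2 .
\label{biaseq}
\end{equation}
\end{proposition}

\begin{proof}
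Put $\eta=(1+\tau)^{-1/2}$. The integrand in Eq.~\eqref{phi} is entire and periodic, so we may shift the contour to $\zeta=\theta\mp i\eta$, with the sign chosen so that $|e^{-ia\zeta}|=e^{-|a|\eta}$. There $|1-\cos\zeta|\le C(\theta^2+\eta^2)$ and
\[
\mathrm{Re}(1-\cos\zeta)=1-\cos\theta\cosh\eta\ge2\theta^2/\pi^2-\eta^2 .
\]
Using $\tau=\eta^{-2}-1$, we find
\begin{align*}
|\varphi_\tau(a)|&\le Ce^{-|a|\eta}\int_{\mathbb R}(\theta^2+\eta^2)e^{-2\theta^2/(\pi\eta)^2}d\theta\\
&\le C\eta^3e^{-|a|\eta}.
\end{align*}
With $m=|a|+|b|$ and $|d\tau|=2\eta^{-3}d\eta$, this gives
\[
\int_0^\infty\!|\varphi_\tau(a)\varphi_\tau(b)|\,d\tau\le C\!\int_0^1\!\eta^3e^{-m\eta}d\eta\le\frac{C}{(1+m)^4}.
\]
There are $4m$ pairs with $|a|+|b|=m\ge1$, which proves Eq.~\eqref{decay}.

For $x,y\in[0,1]$ we have $g(x,y)=\int_0^\infty xe^{-\tau x}\,ye^{-\tau y}d\tau$ and $xe^{-\tau x}=\sum_a\varphi_\tau(a)T_{|a|}(1-x)$. The bound above allows termwise integration. Subtracting $g(0,0)=0$ yields
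\[
g(x,y)=\sum_{a,b}c_{ab}\,[T_{|a|}(1-x)T_{|b|}(1-y)-1].
\]
Truncation at $|a|+|b|\le k$ causes an error of at most $C/k^2$, and no error at $x=y=0$. If $\Pi$ projects onto the support of $\rho$, then
\[
|Q_k-Q|\le\frac C{k^2}\sum_{\lambda_i+\lambda_j>0}|J_{ij}|^2\le\frac{2C}{k^2}\Tr(\Pi J^2).
\]
Lemma~\ref{spin}(i) now gives Eq.~\eqref{biaseq}.
\end{proof}

The bound contains no condition number. The decay in Eq.~\eqref{decay} also keeps the shot noise under control, as we show next.

\section{Statistical Error of Quantum Fisher Information Prediction}\label{sec5}

\subsection{Fluctuations of a Single Moment}

Although $T_a(1-x)$ has exponentially large monomial coefficients, $M_{ab}$ responds mildly to the perturbations $\sqrt\rho\,G$.

\begin{lemma}\label{single}
Let $\rho\ge0$ have $\Tr\rho\le1$ and rank at most $r$. For $m=|a|+|b|$ and $1\le j\le m$,
\begin{equation}
\|M_{ab}^{(j)}\|_\rho\le N^2\left[\frac{Cm}{j}\sqrt{D_{mj}+j}\right]^j,
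\end{equation}
where $D_{mj}=\min(r,m^2/j^2)$.
\end{lemma}

\begin{proof}
We may take $a,b\ge0$. Let $t_a=T_a(\mathbb I-\rho)$ and $u_a=U_{a-1}(\mathbb I-\rho)$, where $U_{a-1}(\cos\theta)=\sin a\theta/\sin\theta$. An eigenvalue $\lambda=1-\cos\theta\in[0,1]$ has $\sin\theta\ge\sqrt\lambda$, and $|U_{a-1}|\le a$ on $[-1,1]$. Hence
\begin{equation}
\|t_a\|\le1,\quad\|u_a\sqrt\rho\|\le1,\quad\|u_a\sqrt\rho\|_2\le\min(\sqrt r,a).
\label{norms}
\end{equation}
The matrices $Y_a=T_a(\mathbb I-\rho-X)$ obey the recurrence $Y_{a+1}=2(\mathbb I-\rho)Y_a-Y_{a-1}-2XY_a$. Induction on $a$ gives
\[
Y_a=t_a-\sum_{l=0}^{a-1}(2-\delta_{l0})\,u_{a-l}XY_l .
\]
Iterating, the part of $Y_a$ of degree $i$ in $X$ is a sum over $a>l_1>\dots>l_i\ge0$ of the $\binom ai$ products
\[
u_{a-l_1}X\,u_{l_1-l_2}X\cdots u_{l_{i-1}-l_i}X\,t_{l_i},
\]
with coefficients of modulus at most $2^i$. Every $X$ has a factor $u$ immediately to its left.

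By cyclicity of the trace, $M_{ab}^{(j)}(\sqrt\rho\,G)$ is thus a sum of $\sum_i\binom ai\binom b{j-i}=\binom mj$ terms
\[
\Tr(A_1G\cdots A_jG),\qquad A_l=R_l\,u_{m_l}\sqrt\rho,
\]
with coefficients of modulus at most $2^j$ and $\sum_lm_l\le m$. The $R_l$ are possibly empty products of factors $t$ and $J$. The generator occurs twice in total, so $\prod_l\|R_l\|\le N^2$.

By Eq.~\eqref{norms}, Lemma~\ref{wick} applies with $D=D_{mj}$ and $\alpha_l=\|R_l\|(1+jm_l/m)$. The arithmetic--geometric mean inequality gives $\prod_l\alpha_l\le2^jN^2$. Therefore
\[
\|M_{ab}^{(j)}\|_\rho\le N^2\,4^j\binom mj\sqrt j\,(D_{mj}+j)^{j/2},
\]
and $\binom mj\le(em/j)^j$ proves the claim.
\end{proof}

\subsection{Variance of the Predictor}

\begin{proposition}\label{variance}
Let $r\le k^2\le n$ and $z=k\min(\sqrt{r/n},n^{-1/4})$. For every state of rank at most $r$,
\begin{equation}
\Var\hat F_k\le CN^4\left[\frac1n+\frac{r^2}{n^2}\ln^2\frac{ek^2}{r}+\frac{e^{Cz}}{k^4}\right].
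\label{vareq}
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{hoeffding}. The term $4\Tr(\rho J^2)$ enters only at $j=1$, with seminorm at most $N^2$. It remains to bound $\sum_js_j^2$, where $s_j=(e/n)^{j/2}\|Q_k^{(j)}\|_\rho$. By Eq.~\eqref{decay} and Lemma~\ref{single},
\begin{equation}
s_j\le CN^2\sum_{m=j}^km^{-3}\left[\frac{Cm}{j}\sqrt{\frac{D_{mj}+j}{n}}\right]^j .
\label{sj}
\end{equation}

\emph{First order.} Equation~\eqref{sj} would lose a logarithm here. We use instead the purification formula for the QFI~\cite{fi,escher} and the resulting continuity~\cite{augusiak}, which we rederive. Write $\rho=WW^\dagger$, where $W$ is a $2^N\times r$ matrix with $\|W\|_2\le1$. Completing the square in the singular basis of $W$ gives
\[
2Q(WW^\dagger)=\max_{Z=Z^\dagger}\Tr\big(2ZW^\dagger JW-Z^2W^\dagger W\big).
\]
A maximizer has entries $2\sqrt{\lambda_i\lambda_j}J_{ij}/(\lambda_i+\lambda_j)$ on the support and zero elsewhere, that is,
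\[
Z=2\int_0^\infty e^{-\tau W^\dagger W}\,W^\dagger JW\,e^{-\tau W^\dagger W}d\tau .
\]
Since $\pm W^\dagger JW\le(N/2)W^\dagger W$, the maximum can be restricted to $\|Z\|\le N/2$. For each such $Z$, the gradient of the trace with respect to $W$ is $4JWZ-2WZ^2$, of Hilbert--Schmidt norm at most $3N^2/2$. Hence $Q(WW^\dagger)$ is $N^2$-Lipschitz on the unit ball.

For a polynomial $f$ as in Sec.~\ref{sec3}, the gradient of $W\mapsto f(WW^\dagger)$ is $2E_1W$, whose norm is $2\|f^{(1)}\|_\rho$. By Lemma~\ref{single} at $j=1$, the terms of Eq.~\eqref{predictor} beyond order $k$ have gradients of total norm at most $CN^2\sqrt r\sum_{m>k}m^{-2}\le CN^2\sqrt r/k$. The series for $Q(WW^\dagger)$ can therefore be differentiated termwise in the open unit ball, and
\[
2\|Q_k^{(1)}\|_\rho\le N^2+CN^2\sqrt r/k\le CN^2 .
\]
By continuity this also holds when $\Tr\rho=1$. Thus $s_1^2\le CN^4/n$.

\emph{Second order.} Equation~\eqref{sj} gives
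\[
s_2\le\frac{CN^2}{n}\sum_{m\le k}\frac{\min(r,m^2)}{m}\le\frac{CN^2r}{n}\ln\frac{ek^2}{r}.
\]

\emph{Higher orders.} For $j\ge3$ we use $D_{mj}\le D_{kj}$, $\sum_{m\le k}m^{j-3}\le k^{j-2}$, and $k^2\le n$ to obtain
\[
s_j^2\le\frac{CN^4}{k^4}\left[\left(\frac{Ck^2D_{kj}}{j^2n}\right)^j+\left(\frac Cj\right)^j\right].
\]
The second term in the bracket sums to a constant. The first is bounded both by $(Ck\sqrt{r/n}/j)^{2j}$ and by $(Ckn^{-1/4}/j)^{4j}$. For $y\ge0$ and $p\ge1$, we have $\sum_{j\ge1}(y/j)^{pj}\le(\sum_jy^j/j!)^p\le e^{py}$. Hence $\sum_{j\ge3}s_j^2\le CN^4e^{Cz}/k^4$.
\end{proof}

\subsection{Sufficient Number of Copies}

We now prove the upper bound in Theorem~\ref{main}. Put $\epsilon=\Delta/V\le1$, so that $\xi=\epsilon L^2$, and choose
\begin{equation}
k=\big\lceil C_1\sqrt{r/\epsilon}\,\big\rceil,\qquad n\ge C_2\left[\frac{r^2}{\xi(1+\xi)}+\frac{N^4}{\Delta^2}\right].
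\end{equation}
The constant $C_1\ge1$ is fixed first, and $C_2\ge1$ is then taken sufficiently large. The constants $C$ and $c$ below depend on neither. We repeatedly use $L^4\le C\sqrt r$.

By Proposition~\ref{bias}, the bias is at most $C\Delta/C_1^2$. Since $\xi(1+\xi)\le2\epsilon L^4$ and $V\le2N^2$,
\begin{equation}
n\ge\frac{C_2r^2}{2\epsilon L^4},\qquad n\ge\frac{C_2}{4\epsilon^2}.
\label{twobounds}
\end{equation}
The first inequality gives $k^2\le n$ for large $C_2$, so Eq.~\eqref{vareq} applies. Its first term is at most $C\Delta^2/C_2$.

For the second term, take the geometric mean of the two bounds in Eq.~\eqref{twobounds} with weights $3/4$ and $1/4$. This gives $n\ge cC_2r^{3/2}L^{-3}\epsilon^{-5/4}$. Together with $N^2\le VL$ and $\ln(ek^2/r)\le CC_1\epsilon^{-1/4}$, it yields
\[
\frac{N^2r}{n}\ln\frac{ek^2}{r}\le\frac{CC_1}{C_2}\,\frac{L^4}{\sqrt r}\,\Delta\le\frac{CC_1}{C_2}\Delta .
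\]

For the third term, if $\xi\le1$ then $k^2r/n\le8C_1^2L^2/C_2$, and if $\xi\ge1$ then $k^4/n\le32C_1^4L^4/C_2$. In either case $z\le3C_1C_2^{-1/4}L$, so $e^{Cz}\le2^L=2r$ for large $C_2$. The third term is then at most
\[
\frac{CV^2L^2\epsilon^2}{C_1^4\,r}\le\frac{C\Delta^2}{C_1^4}.
\]

For suitable $C_1$ and $C_2$, the mean squared error of $\hat F_k$ is therefore at most $\Delta^2/3$ for every state of rank at most $r$. Markov's inequality gives the required success probability.

The argument used the generator only through its norm, Lemma~\ref{spin}(i), and the inequalities $N^2/L\le V\le2N^2$. The upper bound thus holds for any generator $H$ in any finite dimension, with $N$ replaced by $2\|H\|$ and $V$ by $4\|H\|^2$.

\section{Multipartite Scaling of the Optimal Number of Copies}\label{sec6}

We next prove the lower bound in Theorem~\ref{main}. Fix a protocol that succeeds with $n$ copies, and let $\epsilon=\Delta/V\le c_0$.

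\subsection{Pure States}

The state $\sqrt p\ket{0\cdots0}+\sqrt{1-p}\ket{1\cdots1}$ has $F_Q=4N^2p(1-p)$. Take $p=1/4$ and $p=1/4+\delta$, where $\delta=3\Delta/N^2\le1/4$ for small $c_0$. The two QFI values differ by at least $3\Delta$, so the protocol distinguishes the states. Their squared overlap is at least $1-C\delta^2$, so the trace distance between $n$ copies is at most $C\delta\sqrt n$. It follows that
\begin{equation}
n\ge cN^4/\Delta^2 .
\label{pure}
\end{equation}

Since $r^2/[\xi(1+\xi)]\le4r^2N^4/\Delta^2$, this proves the lower bound when $r$ is below any fixed constant. From now on $r$ is large, and $o(\cdot)$ refers to $r\to\infty$, uniformly in $N$ and $\Delta$.

Measuring $J$ on $O(N^4/\Delta^2)$ further copies determines $\langle J^2\rangle$ to within $\Delta/4$ with probability at least $0.99$. By Eqs.~\eqref{split} and \eqref{pure}, we can therefore estimate $Q$ to within $\Delta/4$, with probability at least $0.65$, from $n'\le Cn$ copies. It suffices to bound $n'$ from below.

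\subsection{Mixed States with Matching Moments}

Following Wang~\cite{wang}, we hide moment-matched eigenvalues in a flat background. Because $Q$ is bilinear in the eigenvalue distribution, we need a pair of distributions whose difference has a definite sign against $g(\cdot,y)$ for all $y$ at once.

\begin{lemma}\label{match}
For every integer $K\ge1$ there are probability measures $\nu_0,\nu_1$ on $[0,5K^2]$, with means at most $C$ and equal moments up to order $K$, such that
\[
h(y)=\int g(x,y)\,d(\nu_0-\nu_1)(x)
\]
is nonnegative for all $y\ge0$ and $h(1)\ge c$.
\end{lemma}

\begin{proof}
The polynomial
\[
P(x)=x(x-1)(2-x)\,T_K\big(1-(x-3)/K^2\big)
\]
has simple zeros at $0$, $1$, $2$, and $x_l=3+K^2(1-\cos\theta_l)$, where $\theta_l=(2l-1)\pi/(2K)$ and $1\le l\le K$. Let the signed measure $\omega$ give weight $1/P'(x)$ to each zero $x$. Partial fractions give $\int d\omega(x)/(\zeta-x)=1/P(\zeta)$. Expansion at infinity shows that the moments of $\omega$ of orders $0,\dots,K$ vanish. Since $g(x,y)=y-y^2/(x+y)$ for $y>0$,
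\[
\int g(x,y)\,d\omega(x)=\frac{y}{(y+1)(y+2)\,T_K\big(1+\frac{y+3}{K^2}\big)}.
\]
This is positive, and at $y=1$ it is at least $1/(6\cosh\sqrt8)$.

The weights at $0$, $1$, and $2$ have modulus at most one. For the other zeros, $K\sin\theta_l\le\sqrt{2x_l}$ gives
\[
\frac1{|P'(x_l)|}=\frac{K\sin\theta_l}{x_l(x_l-1)(x_l-2)}\le Cx_l^{-5/2}.
\]
Also $x_l\ge3+(2l-1)^2/2\ge l^2$, so $\int(1+x)\,d|\omega|\le C$. The positive and negative parts of $\omega$ have the same mass. This mass is at most $C$, and it is at least $\int g(x,1)\,d\omega\ge c$ because $0\le g(x,1)\le1$. Normalizing the two parts gives $\nu_0$ and $\nu_1$.
\end{proof}

\emph{The ensembles.} Let $q=\lfloor r/160\rfloor$, $R=4q$, and $\kappa=\sqrt V/12$. Lemma~\ref{spin}(ii) provides $R+1$ basis states with eigenvalue at least $\kappa$. Each of them spans a $J$-invariant plane together with its spin-flipped partner, and these planes are mutually orthogonal. Each plane contains a unit vector with any prescribed $\langle J\rangle\in[-\kappa,\kappa]$. Taking one vector per plane, we choose $2q$ with mean $\kappa$, $2q$ with mean $-\kappa$, and one vector $\ket o$ with mean zero. The compression of $J$ to their span is $J_0\oplus0$, where $J_0$ acts on the span $\mathcal H_0$ of the first $R$ vectors and satisfies $\Tr J_0=0$ and $J_0^2=\kappa^2\mathbb I$.

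For a large constant $A$, fixed below, set
\begin{equation}
\begin{gathered}
K=\lceil4L\rceil,\qquad\beta=A\epsilon/q,\\
B=5K^2\beta,\qquad w=\min\big(B,\tfrac1{16q}\big).
\end{gathered}
\end{equation}
Ensemble $s\in\{0,1\}$ is defined as follows. On $\mathcal H_0$ the eigenvectors are the columns of a Haar-random unitary $U$. There are $q$ random eigenvalues $\beta x_1,\dots,\beta x_q$, with the $x_i$ drawn independently from $\nu_s$. There are also $q$ eigenvalues equal to $\beta$ and $2q$ equal to $w$. All of these lie in $[0,B]$. The remaining weight is placed on $\ket o$. If the weight on $\mathcal H_0$ exceeds one, we use the state $\ket o\bra o$ instead. The rank is at most $R+1\le r$.

Choose $c_0$ so small that $q\beta\le1/16$ and $q\beta\int x\,d\nu_s\le1/16$ for both $s$. Then $B\le K^2/q=o(1)$. By Hoeffding's inequality,
\begin{equation}
\Pr\Big[\sum_i\beta x_i>\tfrac18\Big]\le e^{-cq/K^4},
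\label{tail}
\end{equation}
even if some $x_i$ are drawn from $\nu_0$ and the others from $\nu_1$. In particular, the replacement by $\ket o\bra o$ has probability $o(1)$.

\emph{Separation of the values of $Q$.} Outside that event, $Q$ equals
\[
\tilde Q=\sum_{i,j\le R}g(\lambda_i,\lambda_j)\,|(U^\dagger J_0U)_{ij}|^2 .
\]
The Haar average of $|(U^\dagger J_0U)_{ij}|^2$ is $\kappa^2/(R+1)$ for $i=j$, and it is $\kappa^2R/(R^2-1)\ge\kappa^2/R$ for $i\ne j$. The diagonal terms thus contribute between $0$ and $\kappa^2B$ to $\E\tilde Q$.

For $i\neq j$, compare $\E g(\lambda_i,\lambda_j)$ in the two ensembles. If one eigenvalue is random and the other equals $y$, the difference is $\beta h(y/\beta)\ge0$. If both are random, it is $\beta\int h\,d(\nu_0+\nu_1)\ge0$. If neither is random, it is zero. Keeping only the $2q^2$ ordered pairs of a random eigenvalue and an eigenvalue $\beta$, we get
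\[
\E_0\tilde Q-\E_1\tilde Q\ge\kappa^2\big[\tfrac12q\beta h(1)-B\big]\ge(c-o(1))A\Delta .
\]
We fix $A$ so that this is at least $\Delta$ for large $r$.

To bound the fluctuations, we use the fact that an $\ell$-Lipschitz function on $\mathrm U(R)$, in the Hilbert--Schmidt metric, has Haar variance at most $C\ell^2/R$~\cite{meckes}. For fixed eigenvalues, $\tilde Q^{1/2}$ is a seminorm of $U^\dagger J_0U$ bounded by $\sqrt B\,\|\cdot\|_2$. It is therefore $2\kappa\sqrt B$-Lipschitz in $U$ and at most $\kappa\sqrt{BR}$. So $\tilde Q$ is $4\kappa^2B\sqrt R$-Lipschitz, and its Haar variance is at most $C\kappa^4B^2$. Changing one $x_i$ changes $\E_U\tilde Q$ by at most $C\kappa^2B$. The Efron--Stein inequality then gives
\[
\Var\tilde Q\le Cq\kappa^4B^2\le CA^2K^4\Delta^2/q=o(\Delta^2).
\]
An estimate of $Q$ to within $\Delta/4$ thus identifies the ensemble with probability at least $0.65-o(1)$.

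\emph{Indistinguishability.} Replace $\nu_0$ by $\nu_1$ for one random eigenvalue at a time. In each of the $q$ steps, condition on the other random eigenvalues, on their eigenvectors, and on the eigenvectors of the $q$ eigenvalues $\beta$. By Eq.~\eqref{tail}, we may assume that the other random eigenvalues sum to at most $1/8$, at a cost of $2e^{-cq/K^4}$ in trace norm.

The eigenvector $\ket v$ of the eigenvalue $\beta x$ being replaced is uniform in the remaining subspace of $\mathcal H_0$, of dimension $D=2q+1$. The state is
\[
\rho_{x,v}=\rho_*+(\beta x-w)\big(\ket v\bra v-\ket o\bra o\big),
\]
where the fixed state $\rho_*$ has eigenvalue $w$ on that whole subspace and eigenvalue $p_o\ge1/2$ on $\ket o$. With the inverse taken on the support,
\begin{multline*}
\Tr(\rho_{x,v}\,\rho_*^{-1}\rho_{x',v'})\\
=1+(\beta x-w)(\beta x'-w)\,\chi,
\end{multline*}
where $\chi=|\langle v|v'\rangle|^2/w+1/p_o$. For independent uniform vectors, $\E|\langle v|v'\rangle|^{2i}\le i!/D^i$. Since $Dw\le1$, it follows that $\E\chi^l\le l!\,[3/(Dw)]^l$.

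Let $\Omega$ be the difference between the averages of $\rho_{x,v}^{\otimes n'}$ under $\nu_0$ and $\nu_1$. The Cauchy--Schwarz inequality and moment matching give
\begin{align*}
\|\Omega\|_1^2&\le\Tr\big[\Omega\,(\rho_*^{-1})^{\otimes n'}\Omega\big]\\
&=\sum_l\binom{n'}l\E\chi^l\left[\int(\beta x-w)^l\,d(\nu_0-\nu_1)\right]^2\\
&\le4\sum_{l>K}\left(\frac{3n'B^2}{Dw}\right)^l .
\end{align*}
Suppose that $n'\le Dw/(6B^2)$. Then $\|\Omega\|_1\le2^{1-K/2}\le r^{-2}$. After all $q$ steps, the averaged $n'$-copy states of the two ensembles are at trace distance $o(1)$. This contradicts the identification probability found above. Since $B\le CA\xi/r$ with $A$ a fixed constant,
\[
n'>\frac{Dw}{6B^2}\ge c\min\Big(\frac qB,\frac1{B^2}\Big)\ge\frac{c\,r^2}{\xi(1+\xi)} .
\]
Together with Eq.~\eqref{pure}, this completes the proof of Theorem~\ref{main}.

\subsection{Comparison with Tomography}

\begin{table}[t]
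\caption{Necessary and sufficient number of copies from Theorem~\ref{main}. Here $L=\log_2(2r)$ and $\delta\le c_0/2$ is a fixed positive constant. The last column is the cost of tomography at a small constant trace distance~\cite{haah,ow,ssw}.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
Rank bound & Error $\Delta$ & QFI & Tomography\\
\hline
$r\le2^{N/2}$ & $\delta N^2$ & $\Theta(r^2/L^4)$ & $\Theta(r2^N)$\\
$r\le2^{\sqrt N}$ & $\delta N$ & $\Theta(Nr^2/L^2+N^2)$ & $\Theta(r2^N)$\\
$r=2^N$ & $\delta N$ & $\Theta(4^N/N^4)$ & $\Theta(4^N)$\\
$r=2^N$ & $\delta$ & $\Theta(4^N/N^2)$ & $\Theta(4^N)$\\
$r=2^N$ & $\delta/N$ & $\Theta(4^N)$ & $\Theta(4^N)$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} evaluates Eq.~\eqref{result} in several regimes. When the rank is polynomial in $N$, polynomially many copies resolve the QFI on the scale of the standard quantum limit. This is an exponential saving over tomography, and it needs no assumption on the smallest nonzero eigenvalue. For unrestricted states, the same resolution saves a factor of order $N^4$. No choice of features or learning algorithm can save more than this, up to a constant factor, if it must work for all states.

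\subsection{Experimental Access to Mixed Moments}

The mixed moments can be measured with the interferometers of Ekert \emph{et al.}~\cite{ekert} that Ref.~\cite{source} proposes for spectral moments. Let $\Gamma$ be the cyclic shift of $m=a+b$ copies, oriented so that $\Tr[\Gamma(X_1\otimes\dots\otimes X_m)]=\Tr(X_1\cdots X_m)$. Apply $\Gamma$ controlled on an ancilla in $\ket+$. Then measure $\sigma_x$ on the ancilla and $J$ on copies $1$ and $a+1$. For $a,b\ge1$, the product of the three outcomes has mean
\begin{equation}
\mathrm{Re}\Tr\big[\Gamma\rho^{\otimes m}J^{(1)}J^{(a+1)}\big]=\mu_{ab}.
\end{equation}
For $b=0$ one measures $J^2$ on a single copy. The only addition to the circuit for $\Tr\rho^m$ is thus a collective spin readout.

Separate runs of these circuits are not claimed to attain Eq.~\eqref{result}. The optimal protocol measures the symmetrized observable of Eq.~\eqref{ustat} jointly on all copies, and we have not bounded its gate count. We have also not optimized the constants, so we make no claim of a numerical advantage on the small random ensembles of Ref.~\cite{source}.

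\section{Conclusion}\label{sec7}

We have determined, up to a universal constant factor, the number of copies needed to predict the QFI of a collective spin. The result covers every system size, every rank, and every error up to a fixed fraction of the scale $V$. Collective and spectral moments taken separately can miss a QFI of Heisenberg order. An explicit linear combination of mixed moments predicts it for all states, and no protocol of any kind needs asymptotically fewer copies. This replaces the numerical evidence that the QFI is accessible without tomography by a guarantee, and it fixes the size of the saving. The optimal cost when only a few copies can be measured jointly, and an efficient circuit for the optimal measurement, remain open.

\section*{Data Availability}

All results are analytical. No data were generated and no code was used.

\end{document}
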